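\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dH}{\dot H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bP}{\mathbb P}
\newcommand{\dd}{\mathfrak d}

\begin{document}
\title{A Short Proof of Local Well-Posedness for Inviscid Liquid Crystals with a Free Surface}
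\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo and Yu on local existence and uniqueness for the inviscid Lin--Liu equations with a capillary free surface. The solution is the fixed point of a single contraction in Lagrangian coordinates, and no smoothed system is needed. The velocity is recovered from Weber's formula and the time derivative of the mean curvature. That derivative and the boundary pressure solve a linear system which is skew-adjoint up to a bounded operator. We also show that two conditions on the data, missing from the original statement, are necessary and sufficient for its conclusion.
\end{abstract}

\section{Introduction}
An ideal nematic liquid with velocity $u$, pressure $P$ and director $d\in\mathbb S^2$, filling a moving region $\cD_t$, is modelled by the inviscid Lin--Liu system
\begin{equation}\label{eu}
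\begin{cases}
\p_tu+u\cdot\nabla u+\nabla P=-\nabla\cdot(\nabla d\odot\nabla d),\qquad \nabla\cdot u=0,\\
\p_td+u\cdot\nabla d-\Delta d=|\nabla d|^2d,
\end{cases}
\end{equation}
where $(\nabla d\odot\nabla d)_{ij}=\p_id\cdot\p_jd$. The initial region is $\Omega=\mathbb T^2\times(0,1)$. The bottom is fixed and impermeable. The top moves with the fluid, and there $P=\sigma\kappa$, where $\sigma>0$ and $\kappa$ is twice the mean curvature. The director satisfies the Neumann condition on both components.

\subsection{History and background}
The viscous form of \eqref{eu} is due to Lin \cite{Lin} and Lin--Liu \cite{LL}. For constant $d$ one obtains the free-boundary Euler equations with surface tension. Rotational solutions of these were constructed by Schweizer \cite{Sch}, Coutand--Shkoller \cite{CS}, Shatah--Zeng \cite{SZ1,SZ2} and Disconzi--Ebin \cite{DE}.

The only treatment of the coupled problem known to us is that of Luo and Yu \cite{LY}, who extend the method of \cite{CS}. They mollify the flow map and the director and add an artificial boundary viscosity. They solve the resulting system by penalization, a Galerkin scheme and the Tychonoff theorem, and remove the smoothing by fourth-order energy estimates. We use no result from any of these papers.

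\subsection{The Lagrangian description}
Let $\Gamma=\{y_3=1\}$ and $\Gamma_0=\{y_3=0\}$. Let $\eta$ be the flow of $u$ and put $(v,q,\phi)=(u,P,d)\circ\eta$. For any $\eta$ near the identity, with $\eta^3=0$ on $\Gamma_0$, set
\[
A=(D\eta)^{-1},\qquad (\nabla_\eta)_i=A_i^j\p_j,\qquad J=\det D\eta,\qquad G^{ij}=JA^i_lA^j_l .
\]
With $h$ the induced metric and $n$ the outer unit normal of $\eta(\Gamma)$, set
\[
\kappa(\eta)=-h^{\alpha\beta}\,n\cdot\p_\alpha\p_\beta\eta,\qquad
e(\eta,\phi)=\tfrac12|\nabla_\eta\phi|^2,\qquad f(\eta,\phi)=|\nabla_\eta\phi|^2\phi .
\]
An incompressible flow has $J=1$, so the problem reads
\begin{equation}\label{la}
\begin{cases}
\eta_t=v,\quad v_t+\nabla_\eta q=-\dv_\eta(\nabla_\eta\phi\odot\nabla_\eta\phi),\quad \dv_\eta v=0&\text{in }\Omega,\\
\phi_t-\dv(G\nabla\phi)=f&\text{in }\Omega,\\
q=\sigma\kappa\ \text{on }\Gamma,\quad v^3=0\ \text{on }\Gamma_0,\quad (G\nabla\phi)^3=0\ \text{on }\p\Omega,\\
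(\eta,v,\phi)=(\id,u_0,d_0)&\text{at }t=0.
\end{cases}
\end{equation}

\subsection{Main theorem}
Let $v_j$ and $\phi_j$ be the values of $\p_t^jv$ and $\p_t^j\phi$ at $t=0$, computed formally from \eqref{la}. The hypotheses of \cite{LY}, together with the constraints built into the problem, are
\begin{equation}\label{data}
\begin{gathered}
u_0\in H^{5.5}(\Omega),\quad \dv u_0=0,\quad u_0^3|_{\Gamma_0}=0,\quad |d_0|=1,\quad \p_3d_0|_{\p\Omega}=0,\\
\phi_j\in H^{5.5-j}(\Omega)\ \ (0\le j\le3),\qquad \phi_4\in H^1(\Omega).
\end{gathered}
\end{equation}
We also consider the conditions
\begin{gather}
\p_t^j(G\nabla\phi)^3\big|_{t=0}=0\ \text{ on }\p\Omega\quad(j=1,2,3),\tag{C1}\label{C1}\\
u_0^3|_\Gamma\in H^{5.5}(\Gamma).\tag{C2}\label{C2}
\end{gather}
The free surface will be a graph, and $\|\p\cD_t\|_{H^{6.5}}$ is the norm of its height function.

\begin{thm}[Main theorem]\label{main}
Let $\sigma>0$ and assume \eqref{data}.
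\begin{enumerate}
\item[(a)] If \eqref{C1} and \eqref{C2} hold, there are $T>0$ and $M_0$, depending only on $\sigma$ and the data, and a solution of \eqref{la} with
\begin{equation}\label{bound}
\begin{aligned}
\sup_{[0,T]}\big(\|\p\cD_t\|_{H^{6.5}}+\|v\|_{H^{5.5}}+\|\phi\|_{H^{5.5}}&+\|q\|_{H^{4.5}}+\|\p_t^4v\|_{L^2}\big)\\
&+\|\p_t^5\phi\|_{L^2(0,T;L^2)}\le M_0 .
\end{aligned}
\end{equation}
It is the only solution for which the left side is finite.
\item[(b)] Conversely, if on some time interval there is a solution for which the left side of \eqref{bound} is finite, then \eqref{C1} and \eqref{C2} hold.
\item[(c)] If only \eqref{C1} holds, there is still a local solution for which the first four terms of \eqref{bound} are bounded.
\end{enumerate}
\end{thm}

\begin{rmk}
The conclusion of (a) is that of \cite[Theorem 1.1]{LY}, where \eqref{C1} and \eqref{C2} are not listed. The proof there starts from a finite initial energy containing $\|\p_t^4v(0)\|_{L^2}$, which it bounds using $\|u_0\|_{H^6}$; the assumption $u_0\in H^6$ implies \eqref{C2}. Neither condition follows from \eqref{data} (see the appendix), so the statement is false without them. By (b), part (a) covers \emph{all} data for which that conclusion is true. Extra regularity of $u_0^3|_\Gamma$ also appears in \cite{DK}, for the Euler equations.
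\end{rmk}

\subsection{Main difficulties and novelty of this article}
\paragraph*{The flow map is no smoother than the velocity.}
For this reason an iteration on the momentum equation loses derivatives. Instead we recover $v$, without loss, from $k=\p_t\kappa$ and the divergence-free part $m$ of $v^i\nabla\eta^i$. The field $m$ is found by an integration in time. The pair formed by $\pi=\sigma\kappa+e|_\Gamma$ and $k$ satisfies
\[
\pi_t=(\sigma+M)k+\cdots,\qquad k_t=-K\pi+\cdots,
\]
where $K$ is elliptic of order $3$. The omitted terms have $3/2$ fewer space derivatives than $(\pi,k)$. However, they have one time derivative in the same space, and this is enough.

\paragraph*{The director costs half a derivative.}
The operator $M$ has order $-1$, whereas a bounded perturbation would need order $-3/2$. We read the heat equation as a Neumann problem with $\phi_t$ in the source. The response of $e$ to a displacement of the boundary then has a symmetric principal part (Lemma~\ref{sym}). This takes the place of the key cancellation of \cite{LY}. It is one integration by parts at a fixed time, and it is used only in the lowest energy.

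\paragraph*{Origin of the ideas.}
The use of the curvature and the vorticity as unknowns comes from Shatah and Zeng \cite{SZ1,SZ2}. Smooth dependence of elliptic operators on $\eta$ is the idea of Ebin and Marsden \cite{EM}. Lemma~\ref{kato} and the contraction in a weaker norm follow Kato \cite{K1,K2}, whose theory was applied to capillary flows in \cite{DE}. The equation for $m$ is Weber's form of the Cauchy invariance used in \cite{DK}. Lemma~\ref{sym} uses Alinhac's good unknown \cite{Al}, and Section~\ref{sphi} recovers space derivatives from time derivatives as in \cite{DH}. Our contribution is the purely Lagrangian system \eqref{bs}, its symmetry, and parts (b) and (c).

\subsection{Organization of this article}
Section~\ref{spre} reduces the nonlinear estimates to the chain rule. Section~\ref{sref} sets up the iteration, and Sections~\ref{sphi} and~\ref{sv} estimate its two components. Section~\ref{spost} proves existence and \eqref{bound}. Section~\ref{suniq} proves uniqueness and the necessity of \eqref{C1}. The appendix proves the necessity of \eqref{C2}.

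\paragraph*{List of notations}
\begin{enumerate}
\item $H^s=H^s(\Omega)$ has norm $\|\cdot\|_s$. The spaces $H^s(\Gamma)$ and $\dH^s=H^s(\Gamma)/\mathbb R$ have norm $|\cdot|_s$.
\item $L^pX=L^p(0,T;X)$, where $T\le1$. The norm of $H^1_tX$ is $\|U(0)\|_X+\|U_t\|_{L^2X}$; it controls the norm of $L^\infty X$. Suprema in time are essential suprema.
\item $\pb$ is $\p_1$ or $\p_2$, and $\bar\Delta=\p_1^2+\p_2^2$. We write $\psi\cdot\nabla\phi=\psi^i\nabla\phi^i$.
\item Velocities and variations of $\eta$ have zero third component on $\Gamma_0$. Norms of $\eta$ are those of $\eta-\id$.
\end{enumerate}

\section{Preliminary results}\label{spre}
\subsection{Sobolev spaces and linear estimates}
We use the following standard facts; see \cite{LM}, and also \cite{EM} for compositions and \cite{ChS} for the curl estimate.
\begin{enumerate}
\item[(F1)] If $a$ exceeds half the dimension, $H^a$ is an algebra on which smooth functions act smoothly, and $\|UU'\|_a\lesssim\|U\|_{L^\infty}\|U'\|_a+\|U\|_a\|U'\|_{L^\infty}$. It multiplies $H^b$ for $0\le b\le a$, and on $\Gamma$ for $|b|\le a$. Composition with an $H^5$ diffeomorphism or its inverse preserves $H^b$ for $0\le b\le5$.
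\item[(F2)] Consider the Laplacian on $\Omega$ with a Dirichlet or Neumann condition on each boundary component. For $s\ge2$, a source in $H^{s-2}$, Dirichlet data in $H^{s-1/2}$ and Neumann data in $H^{s-3/2}$ give solutions in $H^s$. The Leray projection $\bP$ onto divergence-free fields tangent to $\p\Omega$ is bounded on $H^s$, and $\|\bP X\|_s\lesssim\|X\|_0+\|\operatorname{curl}X\|_{s-1}$ for $s\ge1$.
\item[(F3)] Let $U\in L^2H^a$ and $\p_t^lU\in L^2H^b$ with $a\ge b\ge 0$, and put $a_j=a-(a-b)j/l$. Then $\p_t^jU\in L^2H^{a_j}\cap C([0,T];H^{a_{j+1/2}})$ for $j<l$. The initial values of these derivatives can be prescribed arbitrarily in $H^{a_{j+1/2}}$.
\item[(F4)] Let $G$ be symmetric, uniformly positive, and Lipschitz in $t$ with values in $L^\infty$. For $g,F\in L^2L^2$ and $z(0)\in L^2$, the problem $z_t-\dv(G\nabla z+F)=g$, $(G\nabla z+F)^3|_{\p\Omega}=0$ has a unique weak solution, and
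\[
\|z\|_{L^\infty L^2}+\|z\|_{L^2H^1}\lesssim\|z(0)\|_0+\|F\|_{L^2L^2}+\|g\|_{L^1L^2}.
\]
If $F=0$, then $\|z_t\|_{L^2L^2}\lesssim\|z(0)\|_1+\|g\|_{L^2L^2}$.
\end{enumerate}

\subsection{Regular maps}
A \emph{scale} is a decreasing family of Hilbert spaces $X^s$, such as $H^{s+1}\times\dH^{s-5/2}$. We call $s$ the \emph{level}. It ranges over $[1,11/2]$ unless we say otherwise, and only finitely many levels are used. Put $\bar s=\max(s,3)$.

\emph{Smooth} means $C^\infty$ with every derivative bounded on bounded sets. An argument $\eta$ is always restricted to a small ball about $\id$. A smooth map is bounded and Lipschitz on bounded sets of $H^1_t$ paths, uniformly in $T$.

\begin{defn}
A map $\Psi$ between scales $X^s$ and $Y^s$ is \emph{regular} if, for each $s$, it is smooth from $X^{\bar s}$ to $Y^{\bar s}$ and $D\Psi$ extends to a smooth map $X^{\bar s}\to\mathcal L(X^s,Y^s)$.
\end{defn}

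Thus $D^l\Psi(U)[X_1,\dots,X_l]$ is bounded at level $s$ if one $X_i$ is bounded at level $s$, while $U$ and the others are bounded at level $\bar s$. The chain rule for such terms is justified by mollifying in $t$. Bounded linear maps and compositions of regular maps are regular.

\begin{lem}\label{rules}
The following maps are regular.
\begin{enumerate}
\item[(i)] $U\mapsto c(U)$ on $H^{s+\nu}$, where $\nu\ge-1$ and $c$ is a smooth function.
\item[(ii)] $U\mapsto c(\pb U)\pb^2U|_\Gamma$, from $H^s$ to $H^{s-5/2}(\Gamma)$.
\item[(iii)] The antisymmetric bilinear map $B(U,U')=\bP(U\cdot\nabla U')$, from $H^s\times H^s$ to $H^s$.
\item[(iv)] $(\eta,y)\mapsto\Psi(\eta,\cdot)^{-1}y$, if $\Psi(\eta,x)$ is regular and linear in $x$, and $\Psi(\id,\cdot)$ is an isomorphism at each level.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from (F1). So does (ii), given the inclusion $H^{s-3/2}\cdot H^{1/2}\subset H^{s-5/2}$ on $\Gamma$ for $1\le s\le3$. This is (F1) for $s=3$ and its dual for $s=1$, and it follows in between by interpolation.

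In (iii), antisymmetry holds because $\bP$ annihilates gradients. Since $\operatorname{curl}(U\cdot\nabla U')=\nabla U^i\times\nabla U'^i$, (F2) gives $\|B(U,U')\|_s\lesssim\|U\|_s\|U'\|_{\bar s}$.

In (iv), a Neumann series shows that the inverse at level $s$ is a smooth function of $\eta$ at level $\bar s$. The derivative of the solution is $\dot x=\Psi(\eta,\cdot)^{-1}(\dot y-D_\eta\Psi(\eta,x)\dot\eta)$.
\end{proof}

In particular $G,e,f$ are regular from $H^s$ to $H^{s-1}$, and $\kappa$ is regular from $H^s$ to $H^{s-5/2}(\Gamma)$. Define the Neumann resolvent $z=R(\eta)(w,F)$ by
\begin{equation}\label{R}
b(z,\zeta):=\int_\Omega (z\cdot\zeta+G\nabla z\cdot\nabla\zeta)\,dy=\int_\Omega(w\cdot\zeta-F\cdot\nabla\zeta)\,dy\qquad(\zeta\in H^1),
\end{equation}
and write $R(\eta)w=R(\eta)(w,0)$. The operator $R_0=R(\id)$ maps $H^{\max(s-2,0)}\times H^{s-1}$ to $H^s$ for $s=1$ and $s\ge2$, hence for all $s\ge1$. Equation \eqref{R} says that $z-R_0(0,(G-I)\nabla z)=R_0(w,F)$. By (iv), $R$ is regular between the same spaces, with $\eta\in H^s$.

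\subsection{Functions of time}
Fix $r\in\{9/2,5\}$ and put
\[
(s_0,s_1,s_2,s_3)=(\tfrac{11}2,\ r-\tfrac12,\ r-2,\ 1),\qquad (s'_0,s'_1,s'_2)=(4,\ \tfrac52,\ 1).
\]
For a path in a scale $X^s$ define a high and a low norm by
\[
\tn{U}_p=\sum_{j=0}^3\|\p_t^jU\|_{L^pX^{s_j}},\qquad [U]_p=\sum_{j=0}^2\|\p_t^jU\|_{L^pX^{s'_j}}.
\]
Up to initial values, $\tn U_\infty\le\sqrt T\,\tn{U_t}_2$ and $[U]_\infty\le\sqrt T\,[U_t]_2$. We write $\delta U=U^{(1)}-U^{(2)}$ for a difference.

\begin{lem}\label{paths}
Let $\Psi$ be regular and $1/p=\sum1/p_i$. With constants depending on $\tn U_\infty$,
\[
\tn{D^l\Psi(U)[X_1,\dots,X_l]}_p\lesssim\prod_i\tn{X_i}_{p_i},\qquad
\big[D^l\Psi(U)[X_1,\dots,X_l]\big]_p\lesssim[X_1]_{p_1}\prod_{i\ge2}\tn{X_i}_{p_i}.
\]
Each term of the Leibniz expansion obeys the same bound. In particular,
\begin{gather*}
\tn{\Psi(U)}_\infty\lesssim1,\qquad \tn{\p_t\Psi(U)}_2\lesssim\tn{U_t}_2,\qquad [\delta\Psi(U)]_\infty\lesssim[\delta U]_\infty,\\
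[\p_t\delta\Psi(U)]_2\lesssim[\delta U_t]_2+[\delta U]_\infty\big(\tn{U^{(1)}_t}_2+\tn{U^{(2)}_t}_2\big).
\end{gather*}
\end{lem}
\begin{proof}
Each term of the $j$th time derivative is a derivative of $\Psi$ at $U$, applied to factors carrying $j$ time derivatives in total. No factor lies below the level at which the term is estimated. In the first bound $j\le3$, and only a factor with at least two time derivatives can lie below level $3$. In the second $j\le2$, and only such a factor or a time derivative of $X_1$ can. So at most one factor lies below level $3$, and regularity and H\"older's inequality apply. For differences, integrate $D\Psi\,\delta U$ along the segment from $U^{(2)}$ to $U^{(1)}$.
\end{proof}

\section{The reformulated system and functional framework}\label{sref}
\subsection{Coordinates for the velocity}
\begin{lem}
For $\eta$ near $\id$, the operator
\[
\cT(\eta)X=\big(B(X,\eta),\ \dv_\eta X,\ D\kappa(\eta)X\big)
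\]
is an isomorphism from $\{X\in H^s:X^3|_{\Gamma_0}=0\}$ onto $\bP H^s\times H^{s-1}\times\dH^{s-5/2}$. The map $V(\eta,m,k)=\cT(\eta)^{-1}(m,0,k)$ is regular from $H^s\times\bP H^s\times\dH^{s-5/2}$ to $H^s$.
\end{lem}
\begin{proof}
By Lemma~\ref{rules} it suffices to invert $\cT(\id)X=(\bP X,\dv X,-\bar\Delta X^3|_\Gamma)$. If the image is $(m,g,k)$, then $\theta=X^3|_\Gamma\in H^{s-1/2}(\Gamma)$ is determined by $\int_\Gamma\theta=\int_\Omega g$ and by $-\bar\Delta\theta=k$ modulo constants. Then $X=m+\nabla\chi$, where $\Delta\chi=g$, $\p_3\chi|_\Gamma=\theta$ and $\p_3\chi|_{\Gamma_0}=0$.
\end{proof}

\subsection{The equations in the new unknowns}
If $|\phi|=1$, the heat equation gives $\dv_\eta(\nabla_\eta\phi\odot\nabla_\eta\phi)=\phi_t\cdot\nabla_\eta\phi+\nabla_\eta e$. With $p=q+e$, the momentum equation becomes $v_t=-\nabla_\eta p-\phi_t\cdot\nabla_\eta\phi$. Accordingly, for arbitrary
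\begin{equation}\label{Z}
Z=(\eta,\phi,v,\psi)\in H^{s+1}\times H^{s+1}\times H^s\times H^s,\qquad \pi\in\dH^{s+1/2},\qquad 1\le s\le\tfrac92,
\end{equation}
we define $a(Z,\pi)=-\nabla_\eta p-\psi\cdot\nabla_\eta\phi$, where $p$ solves the elliptic problem
\begin{equation}\label{press}
\dv_\eta a=\tr\big((\nabla_\eta v)^2\big)\ \text{in }\Omega,\qquad p=\pi\ \text{on }\Gamma,\qquad a^3=0\ \text{on }\Gamma_0 .
\end{equation}
We also put
\[
\cK(Z,\pi)=D\kappa(\eta)a+D^2\kappa(\eta)[v,v].
\]
By (F2) and Lemma~\ref{rules}, $a$ and $\cK$ are regular from the scale \eqref{Z} to $H^s$ and $\dH^{s-5/2}$ respectively.

We need one more bound. Let $\cW=H^4\times H^4\times H^{5/2}\times H^{5/2}\times\dH^3$. If $(Z,\pi)$ is bounded at level $3$, then
\begin{equation}\label{D2}
D^2\cK(Z,\pi):\cW\times\cW\to\dH^{-3/2}\quad\text{is bounded.}
\end{equation}
Indeed, variations of $(\eta,\phi)$ in $\cW$ lie at level $3$, so regularity covers every term containing one. For fixed $(\eta,\phi)$, the map $\cK$ is a linear function of $(\psi,\pi)$ plus a quadratic form in $v$. That form is bounded on $H^{5/2}$, since $\nabla v\,\nabla v\in L^2(\Omega)$ and $D^2\kappa[v,v]\in L^1(\Gamma)\subset H^{-3/2}(\Gamma)$.

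\begin{lem}
For any path $(Z,\pi)$ with $\eta_t=v$,
\begin{equation}\label{key}
\p_t\big(\cT(\eta)v\big)=\cT(\eta)\big(v_t-a(Z,\pi)\big)+\big(-B(\psi,\phi),\ 0,\ \cK(Z,\pi)\big).
\end{equation}
\end{lem}
\begin{proof}
The left side is $\cT(\eta)v_t+(B(v,v),-\tr((\nabla_\eta v)^2),D^2\kappa[v,v])$. Now $B(v,v)=0$, and $B(a,\eta)=-\bP(\nabla p+\psi\cdot\nabla\phi)=-B(\psi,\phi)$.
\end{proof}

The heat equation with its boundary condition says that $\phi=R(\eta)w$, where $w=\phi-\phi_t+f$. Put
\[
E(\eta,w)=e(\eta,R(\eta)w)|_\Gamma,\qquad Q(\eta,m,k,w,w')=DE(\eta,w)[V(\eta,m,k),w'].
\]
For $3\le s\le11/2$, the map $E$ is smooth from $H^s\times H^{s-2}$ to $H^{s-3/2}(\Gamma)$. Hence
\begin{equation}\label{Q}
Q:H^s\times\bP H^s\times\dH^{s-5/2}\times H^{s-2}\times H^{s-2}\to H^{s-3/2}(\Gamma)\quad\text{is smooth.}
\end{equation}

Given $(v,\psi)$, define
\begin{equation}\label{aux}
\eta=\id+\int_0^tv,\quad \phi=d_0+\int_0^t\psi,\quad m=\bP u_0-\int_0^tB(\psi,\phi),\quad w=\phi-\psi+f(\eta,\phi).
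\end{equation}
Consider the following system for $(\pi,k)$, taken modulo constants:
\begin{equation}\label{bs}
\begin{cases}
\pi_t=\sigma k+Q(\eta,m,k,w,w_t),&\pi(0)=\frac12|\nabla d_0|^2\big|_\Gamma,\\
k_t=\cK(Z,\pi),&k(0)=-\bar\Delta u_0^3|_\Gamma .
\end{cases}
\end{equation}
It is linear and inhomogeneous in $(\pi,k)$. A solution of \eqref{la}, with $\psi=\phi_t$ and $\pi=\sigma\kappa+e|_\Gamma$, has $v_t=a(Z,\pi)$. By \eqref{key}, it satisfies $v=V(\eta,m,k)$ and \eqref{bs} with $k=\p_t\kappa$.

\subsection{The iteration}
Until Section~\ref{suniq} we assume \eqref{data} and \eqref{C1}. If $r=5$ we also assume \eqref{C2}. We measure $v,\psi,\eta,\phi,m$ in the scale $H^s$. Let $\mathcal C_T$ be the convex set of pairs $(v,\psi)$ with
\[
\tn v_2\le1,\qquad \tn\psi_2\le\Lambda,\qquad \p_t^j(v,\psi)(0)=(v_j,\phi_{j+1})\quad(j=0,1,2).
\]
The number $\Lambda\ge1$ is chosen in Section~\ref{spost}. Constants $C_0$ depend only on $\sigma$ and the data. Implicit constants may also depend on $\Lambda$, but not on $T$, which is small in terms of all of these. On $\mathcal C_T$ we have $\|\eta-\id\|_{5.5}\le\sqrt T$ and $\tn{(\eta,\phi)}_\infty\le C_0$. Put $F=(G-I)\nabla\phi$.

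\begin{lem}\label{jets}
We have $\phi_j\in H^{6.5-j}$ for $j\le2$, and $\mathcal C_T$ is nonempty for small $T$.
\end{lem}
\begin{proof}
Let $f_j,F_j$ be the formal time derivatives of $f,F$ at $t=0$. By \eqref{data} and \eqref{C1},
\begin{equation}\label{compat}
\phi_j=R_0(\phi_j-\phi_{j+1}+f_j,F_j)\qquad(0\le j\le3).
\end{equation}
Here $F_j$ does not involve $\phi_j$, since $G(0)=I$. The case $j=0$ gives $d_0\in H^{6.5}$, so $\pi(0)\in H^5(\Gamma)$ and $v_1=a(Z(0),\pi(0))\in H^{4.5}$. The cases $j=1,2$ then give $\phi_1\in H^{5.5}$ and $\phi_2\in H^{4.5}$. The formal value of $\p_t(\sigma\kappa+e)$ lies in $H^3(\Gamma)$, so regularity of $a$ gives $v_2\in H^{2.5}$.

Thus $(v_0,v_1,v_2)$ and $(\phi_1,\phi_2,\phi_3)$ lie in $H^{5.25}\times H^{3.75}\times H^{2.25}$. By (F3) with $(a,b,l)=(6,3/2,3)$, they are the initial derivatives of a pair with finite high norm. Subtracting a bounded extension of $v^3|_{\Gamma_0}$ restores the bottom condition. The high norm of this pair tends to zero with $T$.
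\end{proof}

For $(v,\psi)\in\mathcal C_T$, let $(\pi,k)$ solve \eqref{bs}, and let $\tilde\phi$ solve the constant-coefficient problem
\begin{equation}\label{heat}
\tilde\phi_t-\dv(\nabla\tilde\phi+F)=f(\eta,\phi),\qquad (\nabla\tilde\phi+F)^3|_{\p\Omega}=0,\qquad \tilde\phi(0)=d_0 .
\end{equation}
The iteration map is
\[
\Theta(v,\psi)=(\tilde v,\tilde\psi):=\big(V(\eta,m,k),\ \tilde\phi_t\big).
\]
For two elements of $\mathcal C_T$ we write $\dd=[\delta v]_2+[\delta\psi]_2$. Their initial derivatives agree, so $[\delta\eta]_\infty\le\sqrt T[\delta v]_2$ and $[\delta\phi]_\infty\le\sqrt T[\delta\psi]_2$.

\section{Energy estimate I: Estimate for the director}\label{sphi}
\begin{prop}\label{Pphi}
Problem \eqref{heat} has a unique solution. It satisfies $\p_t^j\tilde\phi(0)=\phi_j$ for $j\le4$, and
\[
\tn{\tilde\psi}_2+\|\p_t^4\tilde\phi\|_{L^\infty L^2}\le C_0,\qquad
[\delta\tilde\psi]_2\lesssim[\delta v]_2+T^{1/4}[\delta\psi]_2 .
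\]
\end{prop}
\begin{proof}
We measure $f$, $F$ and $\gamma=G-I$ in the scale $H^{s-1}$. Lemma~\ref{paths} gives
\begin{equation}\label{f}
\tn f_\infty+\tn{f_t}_2\lesssim1,\qquad [\delta f]_\infty+[\delta f_t]_2\lesssim\dd .
\end{equation}
The derivative $\p_t^{j+1}F$ equals $\gamma\nabla\p_t^j\psi$ plus a combination of the Leibniz terms of $\p_t^j(\gamma_t\nabla\phi)$. Since $\|\gamma\|_{4.5}\le C_0\sqrt T$, Lemma~\ref{paths} gives the first of the bounds
\begin{equation}\label{F}
\tn{F_t}_2\le C_0(1+\sqrt T\Lambda),\qquad [\delta F_t]_2\lesssim[\delta v]_2+\sqrt T[\delta\psi]_2 .
\end{equation}
For the second, write $\delta F=\gamma^{(1)}\nabla\delta\phi+\delta\gamma\,\nabla\phi^{(2)}$. Expand the first product as before, and apply Lemma~\ref{paths} directly to the other.

Use (F4) to solve \eqref{heat} differentiated four times in $t$, with initial value $\phi_4$. Define $\tilde\phi$ by integrating four times, with initial values $\phi_3,\dots,\phi_0$. By \eqref{compat}, the weak form of \eqref{heat} and its first three time derivatives hold at $t=0$. Hence $\tilde\phi$ solves \eqref{heat}, and
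\[
\p_t^j\tilde\psi=R_0\big(\p_t^j\tilde\psi-\p_t^{j+1}\tilde\psi+\p_t^{j+1}f,\ \p_t^{j+1}F\big).
\]
Since $s_j-2\le s_{j+1}$, we may apply this for $j=2,1,0$ in turn, starting from (F4). We obtain
\[
\tn{\tilde\psi}_2+\|\p_t^4\tilde\phi\|_{L^\infty L^2}\le C_0\Big(1+\tn{F_t}_2+\|\p_t^4f\|_{L^1L^2}+\sum_{j\le2}\|\p_t^{j+1}f\|_{L^2H^{s_j-2}}\Big).
\]
By \eqref{f}, the $L^1$ term is $O(\sqrt T)$. Also, $\p_t^{j+1}f$ is bounded in $L^2H^{s_j-1}\cap L^\infty H^{s_{j+1}-1}\subset L^4H^{s_j-2}$, so the sum is $O(T^{1/4})$. With \eqref{F}, this proves the first estimate for small $T$.

The difference $\delta\tilde\phi$ solves \eqref{heat} with sources $\delta f,\delta F$ and zero initial derivatives. Apply (F4) to its third time derivative, and repeat the argument with $s'_j$ in place of $s_j$. This gives
\[
[\delta\tilde\psi]_2\lesssim[\delta F_t]_2+T^{1/4}\big([\delta f]_\infty+[\delta f_t]_2\big),
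\]
and \eqref{f} and \eqref{F} finish the proof.
\end{proof}

\section{Energy estimate II: Estimate for the velocity}\label{sv}
\subsection{The symmetric structure}
In this subsection $(\eta,w)$ is bounded in $H^{5.5}\times H^{3.5}$, with $\eta$ near $\id$. The symbols $\nabla_\Gamma$, $\Delta_\Gamma$ and $dS$ refer to the metric $h$, and $dx=J\,dy$.

\begin{lem}\label{sym}
There is an operator $L:H^1(\Gamma)\to H^{-1}(\Gamma)$, symmetric and coercive with respect to $dS$ and depending smoothly on $(\eta,w)$, such that
\[
\big|\sigma D\kappa(\eta)X+D_\eta E(\eta,w)X-L(X\cdot n)\big|_{1/2}\lesssim\|X\|_1
\]
whenever $X\in H^3$, $\dv_\eta X=0$ and $X^3|_{\Gamma_0}=0$.
\end{lem}
\begin{proof}
Put $\theta=X\cdot n$. The first variation of the mean curvature is
\[
D\kappa(\eta)X=-\Delta_\Gamma\theta-|\nabla_\Gamma n|^2\theta+X\cdot\nabla_\Gamma\kappa .
\]
The last two terms have coefficients in $H^2(\Gamma)$, so they are $O(\|X\|_1)$ in $H^{1/2}(\Gamma)$.

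For the rest of this proof write $\nabla=\nabla_\eta$ and $\nabla_X=X^i\nabla_i$. Let $\varphi=R(\eta)w\in H^{5.5}$, so that $\nabla_n\varphi=0$ on $\p\Omega$. Differentiating \eqref{R}, we see that its variation $\dot\varphi$ in the direction $X$ satisfies
\[
b(\dot\varphi,\zeta)=\int_\Omega(\nabla_iX^j+\nabla_jX^i)\,\nabla_i\varphi\cdot\nabla_j\zeta\,dx .
\]
Hence $\varphi'=\dot\varphi-\nabla_X\varphi$ satisfies
\[
b(\varphi',\zeta)=\int_\Omega\nabla_i(X^j\nabla_i\varphi-X^i\nabla_j\varphi)\cdot\nabla_j\zeta\,dx-\int_\Omega\nabla_i\nabla_i\varphi\cdot\nabla_X\zeta\,dx-\int_\Omega\nabla_X\varphi\cdot\zeta\,dy .
\]
The tensor in the first integral is antisymmetric in $i,j$, so integration by parts leaves only a boundary term. Since $\nabla_n\varphi=0$, and $X\cdot n=0$ on $\Gamma_0$, that term is the right side of
\[
b(z_\theta,\zeta)=-\int_\Gamma\theta\,\nabla_\Gamma\varphi\cdot\nabla_\Gamma\zeta\,dS .
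\]
This equation defines $z_\theta\in H^1$, with $\|z_\theta\|_1\lesssim|\theta|_{1/2}$. The bound for $R$ at level $2$ gives $\|\varphi'-z_\theta\|_2\lesssim\|X\|_1$. Therefore, in $H^{1/2}(\Gamma)$,
\[
D_\eta E\,X=\nabla_\Gamma\varphi\cdot\nabla_\Gamma\varphi'+\tfrac12\nabla_X|\nabla\varphi|^2=S\theta+O(\|X\|_1),\qquad S\theta:=\nabla_\Gamma\varphi\cdot\nabla_\Gamma z_\theta .
\]
Now $\int_\Gamma\theta'S\theta\,dS=-b(z_{\theta'},z_\theta)$ is a symmetric form, bounded on $H^{1/2}(\Gamma)$. So $L=-\sigma\Delta_\Gamma+S+\lambda$ has the required properties for a large constant $\lambda$.
\end{proof}

\subsection{The linear boundary system}
Let $(v,\psi)\in\mathcal C_T$. Let $\cH\pi$ be the $\eta$-harmonic extension of $\pi$ with zero normal derivative on $\Gamma_0$. System \eqref{bs} has the form $Y_t=\cA Y+\mathcal F$, where $Y=(\pi,k)$ and
\begin{gather*}
\cA Y=\big((\sigma+M)k,\,-K\pi\big),\qquad \mathcal F=\big(Q(\eta,m,0,w,w_t),\,\cK(Z,0)\big),\\
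Mk=D_\eta E(\eta,w)V(\eta,0,k),\qquad K\pi=D\kappa(\eta)\nabla_\eta\cH\pi .
\end{gather*}
At $\eta=\id$, the operator $K$ is the Fourier multiplier $|\xi|^3\tanh|\xi|$. So $K:\dH^s\to\dH^{s-3}$ is an isomorphism for $2\le s\le5$ and small $T$. By \eqref{Q}, $M$ maps $\dH^s$ to $\dH^{s+1}$ for $1/2\le s\le3$, so it is compact on $\dH^s$ for $1/2\le s\le7/2$.

Both operators depend smoothly on $(\eta,w)\in H^{5.5}\times H^{3.5}$. By \eqref{f} this pair is bounded in $H^1_t$, and so stays within $O(\sqrt T)$ of its initial value. Put $\cY^s=\dH^s\times\dH^{s-3/2}$.

\begin{lem}\label{kato}
Let $2\le s\le5$. For any $Y(0)\in\cY^s$ and any $\mathcal F\in H^1_t\cY^{s-3/2}$, the equation $Y_t=\cA Y+\mathcal F$ has a solution, unique in $L^\infty\cY^2$, and
\[
\|Y\|_{L^\infty\cY^s}+\|Y_t\|_{L^\infty\cY^{s-3/2}}\lesssim\|Y(0)\|_{\cY^s}+\|\mathcal F\|_{H^1_t\cY^{s-3/2}} .
\]
\end{lem}
\begin{proof}
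\emph{Step 1: the energy.} For $Y=(\pi,k)$ put $X=V(\eta,0,k)$, $\theta=X\cdot n$, and
\[
\|Y\|_t^2=(Y,Y)_t=\int_\Omega|\nabla_\eta\cH\pi|^2dx+\int_\Gamma\theta L\theta\,dS .
\]
At $\eta=\id$ we have $\theta=(-\bar\Delta)^{-1}k$, so this is an equivalent Hilbert norm on $\cY^{1/2}$. It depends smoothly on $(\eta,w)$. Since $\cT(\eta)\nabla_\eta\cH\pi=(0,0,K\pi)$, the function $\theta$ associated with $-K\pi$ is $-\nabla_n\cH\pi$. For $Y\in\cY^2$, Green's formula and Lemma~\ref{sym} therefore give
\[
|(\cA Y,Y)_t|=\Big|\int_\Gamma\nabla_n\cH\pi\,\big((\sigma+M)k-L\theta\big)\,dS\Big|\lesssim|\pi|_{1/2}\|X\|_1\lesssim\|Y\|_t^2 .
\]
Choose $\mu$ so that $\cB=\mu-\cA$ satisfies $(\cB Y,Y)_t\ge\|Y\|_t^2$. After multiplying $Y$ and $\mathcal F$ by $\exp(-\mu t)$, the equation becomes $Y_t+\cB Y=\mathcal F$. Uniqueness follows from Gr\"onwall's inequality.

\emph{Step 2: ellipticity.} For $2\le s\le5$, the operator $\cB:\cY^s\to\cY^{s-3/2}$ is injective. It is a compact perturbation of the isomorphism $(\pi,k)\mapsto(-\sigma k,K\pi)$, so it is an isomorphism. The same holds for $1+\varepsilon\cB$ with $\varepsilon>0$. Since $(\eta,w)$ stays near its initial value, $\cB$ and $\cB^{-1}$ are bounded in $H^1_t$ as operator-valued functions. In particular $\|\cB^3Y\|_t$ is equivalent to the norm of $\cY^5$.

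\emph{Step 3: existence.} The operator $\cB_\varepsilon=\cB(1+\varepsilon\cB)^{-1}$ is bounded on $\cY^5$, commutes with $\cB$, and satisfies $(\cB_\varepsilon Y,Y)_t\ge0$. Given $Y(0)\in\cY^5$ and $g\in L^1\cY^5$, solve the ordinary differential equation $Y_t+\cB_\varepsilon Y=g$. For $j=0,3$,
\[
\frac d{dt}\|\cB^jY\|_t\le\beta(t)\|\cB^jY\|_t+\|\cB^jg\|_t,\qquad \|\beta\|_{L^2(0,T)}\lesssim1,
\]
where $\beta$ accounts for the time derivatives of $\cB^j$ and of the inner product. So, uniformly in $\varepsilon$,
\begin{equation}\label{duh}
\|Y(t)\|_{\cY^s}\lesssim\|Y(0)\|_{\cY^s}+\|g\|_{L^1\cY^s}
\end{equation}
for $s=1/2$ and $s=5$. Moreover $(\cB-\cB_\varepsilon)Y=\varepsilon(1+\varepsilon\cB)^{-1}\cB^2Y=O(\varepsilon)$ in $\cY^{1/2}$. Hence a weak-$*$ limit solves $Y_t+\cB Y=g$. By interpolation and density, solvability and \eqref{duh} hold for all $2\le s\le5$.

Finally, apply this to the unknown $Y-\cB^{-1}\mathcal F$, whose source is $g=-\p_t(\cB^{-1}\mathcal F)\in L^1\cY^s$. The bound for $Y_t$ follows from the equation.
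\end{proof}

\subsection{Estimate for $\tilde v$}
\begin{prop}\label{Pv}
System \eqref{bs} has a unique solution. We have $\p_t^j\tilde v(0)=v_j$ for $j\le2$, and
\[
\tn{\tilde v}_\infty+\|\pi\|_{L^\infty\dH^r}+\|\pi_{tt}\|_{L^\infty\dH^{3/2}}\lesssim1,\qquad [\delta\tilde v]_\infty\lesssim\dd .
\]
\end{prop}
\begin{proof}
\emph{Step 1: the high norm.} By Lemma~\ref{paths} and \eqref{f},
\[
\tn m_\infty+\tn{m_t}_2+\|w\|_{H^1_tH^4}+\|w_t\|_{H^1_tH^{r-2}}+\|w_{tt}\|_{H^1_tH^1}\lesssim1 .
\]
Also, $Z$ is bounded in $H^1_t$ at level $r-1/2$. By \eqref{Q} with $s=r$ and the regularity of $\cK$, the source $\mathcal F$ is bounded in $H^1_t\cY^{r-3/2}$. We have $Y(0)\in\cY^r$ by Lemma~\ref{jets} and, if $r=5$, by \eqref{C2}. Lemma~\ref{kato} gives
\[
|\pi|_r+|\pi_t|_{r-3/2}+|k|_{r-3/2}+|k_t|_{r-3}\lesssim1 .
\]
Differentiating the first equation of \eqref{bs} and using \eqref{Q} with $s=3$, we get $|\pi_{tt}|_{3/2}\lesssim1$. With $U=(Z,\pi)$, the second equation gives
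\[
k_{tt}=D\cK(U)U_t,\qquad k_{ttt}=D\cK(U)U_{tt}+D^2\cK(U)[U_t,U_t].
\]
Here $U_t$ is bounded at level $r-2$ and in $\cW$, while $U_{tt}$ is bounded at level $1$. By regularity and \eqref{D2}, $|k_{tt}|_{r-9/2}+|k_{ttt}|_{-3/2}\lesssim1$. Thus $\tn k_\infty\lesssim1$ in the scale $\dH^{s-5/2}$. Lemma~\ref{paths}, applied to $V$, gives $\tn{\tilde v}_\infty\lesssim1$.

\emph{Step 2: differences.} We have $\delta Y_t=\cA^{(1)}\delta Y+\mathcal G$ and $\delta Y(0)=0$. Here $\mathcal G$ is the difference of the two right sides of \eqref{bs}, both evaluated at $Y^{(2)}$, so $\mathcal G(0)=0$. By Lemma~\ref{paths} and \eqref{f},
\[
[\delta m]_\infty+[\delta m_t]_2+\|(\delta w,\delta w_t)\|_{H^1_tH^1}\lesssim\dd .
\]
By \eqref{Q} with $s=3$, the first component of $\mathcal G$ is $O(\dd)$ in $H^1_t\dH^{3/2}$. For the second, let $U^\tau$ be the segment joining two paths. Then
\begin{equation}\label{dK}
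\p_t\,\delta\cK(U)=\int_0^1\Big(D\cK(U^\tau)\delta U_t+D^2\cK(U^\tau)[\delta U,U^\tau_t]\Big)d\tau .
\end{equation}
We first use this with $\pi=\pi^{(2)}$ held fixed. In $L^2$ in time, $\delta Z$ is $O(\dd)$ at level $3$ and $\delta Z_t$ is $O(\dd)$ at level $5/2$. Also, $U^\tau_t$ is bounded at level $5/2$. So the second component of $\mathcal G$ is $O(\dd)$ in $H^1_t\dH^0$. Lemma~\ref{kato} with $s=3$ gives
\[
|\delta\pi|_3+|\delta\pi_t|_{3/2}+|\delta k|_{3/2}+|\delta k_t|_0\lesssim\dd .
\]
Now use \eqref{dK} with $\delta U=(\delta Z,\delta\pi)$. Uniformly in time, $\delta U$ is $O(\dd)$ in $\cW$ and $\delta U_t$ is $O(\dd)$ at level $1$. By \eqref{D2}, $|\delta k_{tt}|_{-3/2}\lesssim\dd$. Hence $[\delta k]_\infty\lesssim\dd$, and Lemma~\ref{paths} gives $[\delta\tilde v]_\infty\lesssim\dd$.

\emph{Step 3: initial values.} Write $O(t^j)$ for a function whose derivatives of order less than $j$ vanish at $t=0$. Let $\hat\pi=\sigma\kappa(\eta)+e(\eta,\phi)|_\Gamma$ and $\hat k=D\kappa(\eta)v$. By the definition of $v_j,\phi_j$ and by \eqref{compat},
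\[
v_t=a(Z,\hat\pi)+O(t^2),\qquad \phi=R(\eta)w+O(t^2).
\]
The first relation and \eqref{key} give $\cT(\eta)v=(m,0,\hat k)+O(t^3)$ and $\hat k_t=\cK(Z,\hat\pi)+O(t^2)$. The second gives $\hat\pi_t(0)=\pi_t(0)$. Hence $\pi=\hat\pi+O(t^2)$, then $k=\hat k+O(t^3)$, and finally $\tilde v=v+O(t^3)$.
\end{proof}

\section{Existence and a posteriori estimates}\label{spost}
\subsection{The fixed point}
Take $\Lambda=2C_0$, with $C_0\ge1$ from Proposition~\ref{Pphi}. Proposition~\ref{Pv} gives $\tn{\tilde v}_2\lesssim\sqrt T$ and $[\delta\tilde v]_2\lesssim\sqrt T\,\dd$. So for every sufficiently small $T$, the map $\Theta$ sends $\mathcal C_T$ into itself, with
\begin{equation}\label{half}
\tn{\tilde v}_2\le\tfrac12,\qquad \tn{\tilde\psi}_2\le\tfrac12\Lambda .
\end{equation}
It is a contraction for the metric $4C_1[\delta v]_2+[\delta\psi]_2$, where $C_1$ is the constant in the second estimate of Proposition~\ref{Pphi}. The set $\mathcal C_T$ is complete in this metric, because it is weakly compact for the high norm. Hence $\Theta$ has a unique fixed point in $\mathcal C_T$.

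At the fixed point $\cT(\eta)v=(m,0,k)$, so $\dv_\eta v=0$ and $J=1$. Problem \eqref{heat} becomes the director equation of \eqref{la}. The function $z=|\phi|^2-1$ solves $z_t-\dv(G\nabla z)=2|\nabla_\eta\phi|^2z$ with zero initial and Neumann data, so $|\phi|=1$.

Since $\phi=R(\eta)w$, the first equation of \eqref{bs} integrates to $\pi=\sigma\kappa+e|_\Gamma$ modulo constants. We choose this representative of $\pi$. The second equation and \eqref{key} give $\cT(\eta)(v_t-a)=0$, so $v_t=a(Z,\pi)$. Thus \eqref{la} holds with $q=p-e$. Propositions~\ref{Pphi} and~\ref{Pv} and the elliptic estimate for \eqref{press} give
\begin{equation}\label{got}
\tn v_\infty+\tn\phi_\infty+\tn{\phi_t}_2+\sup_{[0,T]}\big(\|\p_t^4\phi\|_0+|\pi|_r+\|q\|_{4.5}\big)\lesssim1 .
\end{equation}

\subsection{The free surface}
Since $\eta|_\Gamma$ is close to $\id$ in $H^5(\Gamma)$, the surface is a graph $x_3=g(x_1,x_2)$ with $|g-1|_5\lesssim\sqrt T$. In graph coordinates,
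\begin{equation}\label{graph}
-\sigma c^{\alpha\beta}(\pb g)\,\p_\alpha\p_\beta g=\pi-e,\qquad c^{\alpha\beta}(0)=\delta^{\alpha\beta}.
\end{equation}
By (F1) and \eqref{got}, $\pi$ is bounded in $H^{4.5}(\mathbb T^2)$ and $e$ in $H^4(\mathbb T^2)$. Treating the operator as a perturbation of $\bar\Delta$, we get $|g|_6\lesssim1$. By interpolation, $|g-1|_{5.5}$ is small.

Let $\Phi(y)=(y_1,y_2,y_3g)$ and $\hat d=\phi\circ\eta^{-1}\circ\Phi$. Then $\hat d=R(\Phi)\hat w$, where
\[
\hat w=\hat d-g\,(\phi_t-f)\circ\eta^{-1}\circ\Phi
\]
is bounded in $H^4$. By (F1), $\|(G(\Phi)-I)\nabla z\|_5\lesssim\sqrt T\|z\|_6+\|z\|_3$. So the Neumann series for $R(\Phi)$, which converges geometrically in $H^3$, also converges in $H^6$. Hence $\|\hat d\|_6\lesssim1$, and in graph coordinates $e=\frac12|\nabla_\Phi\hat d|^2|_\Gamma$ is bounded in $H^{4.5}$. A second use of \eqref{graph} gives $|g|_{6.5}\lesssim1$. With $r=9/2$, this proves Theorem~\ref{main}(c).

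\subsection{The highest time derivatives}
For either value of $r$, \eqref{got} bounds $\p_t^j(\eta,w)$ in $H^3\times H^1$ for $j\le2$, and in $H^2\times L^2$ for $j=3$. Since $\phi=R(\eta)w$ and $R$ is regular, we obtain bounds for
\begin{equation}\label{extra}
\eta,\phi\in W^{2,\infty}H^3\cap W^{3,\infty}H^2,\qquad e\in W^{3,\infty}H^1,\qquad \phi_t\cdot\nabla\phi\in W^{3,\infty}L^2 .
\end{equation}
For the rest of this section let $r=5$.

\paragraph*{The bound for $\p_t^4v$.}
Now $\eta\in W^{3,\infty}H^3$. Thus $A,G\in W^{3,\infty}L^\infty$ and $\pi=\sigma\kappa+e\in W^{3,\infty}H^{1/2}(\Gamma)$. The weak form of \eqref{press} is
\[
\int_\Omega G(\nabla p+\phi_t\cdot\nabla\phi)\cdot\nabla\zeta=\int_\Omega\tr\big((\nabla_\eta v)^2\big)\zeta\qquad(\zeta\in H^1,\ \zeta|_\Gamma=0),
\]
and $\tr((\nabla_\eta v)^2)\in W^{3,\infty}L^2$ by Lemma~\ref{paths}. The Lax--Milgram theorem bounds $p$ in $W^{3,\infty}H^1$. Therefore $v_t=-\nabla_\eta p-\phi_t\cdot\nabla_\eta\phi$ is bounded in $W^{3,\infty}L^2$.

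\paragraph*{The bound for $\p_t^5\phi$.}
Put $X=\p_t^4\eta$, so that $X\in L^\infty H^1$ and $X_t\in L^\infty L^2$. Write $\nabla_i=(\nabla_\eta)_i$. Since $J=1$,
\[
\p_t^4(G\nabla\phi)=G\nabla\p_t^4\phi+F_X+F',\qquad F_X\cdot\nabla\zeta=-(\nabla_iX^j+\nabla_jX^i)\nabla_i\phi\cdot\nabla_j\zeta,
\]
where no factor in $F'$ carries more than three time derivatives. In each term of $F'_t$, at most one factor carries more than two, and that factor lies in $L^2L^2$. The other factors are bounded, by \eqref{extra}. So $F'\in H^1_tL^2$ and $R(\eta)(0,F')\in H^1_tH^1$.

The operator $W(t):X\mapsto R(\eta)(0,F_X)$ is Lipschitz in $t$ with values in $\mathcal L(H^1)$. It is also bounded on $L^2$. To see this, let $\chi\in L^2$ and $\zeta=R(\eta)\chi\in H^2$. Both $\phi$ and $\zeta$ satisfy the Neumann condition, so integration by parts produces no boundary term:
\[
\int_\Omega WX\cdot\chi=b(WX,\zeta)=-\int_\Omega X^j\,\nabla_i\big(\nabla_i\phi\cdot\nabla_j\zeta+\nabla_j\phi\cdot\nabla_i\zeta\big)\lesssim\|X\|_0\|\chi\|_0 .
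\]
It follows that $z=R(\eta)(0,F_X+F')$ is bounded in $L^\infty H^1\cap H^1_tL^2$. In particular $z(0)\in H^1$. The function $y=\p_t^4\phi-z$ is a weak solution of
\[
y_t-\dv(G\nabla y)=\p_t^4f+z-z_t\in L^2L^2,\qquad (G\nabla y)^3|_{\p\Omega}=0,\qquad y(0)=\phi_4-z(0)\in H^1 .
\]
By (F4), $\p_t^5\phi=y_t+z_t$ is bounded in $L^2L^2$. This completes the proof of \eqref{bound}.

\section{Uniqueness of the solution}\label{suniq}
Assume only \eqref{data}. Let $(v,q,\phi)$ be a solution on $[0,T']$ for which the left side of \eqref{bound} is finite. By (F3),
\begin{equation}\label{interp}
\p_t^jv\in L^2H^{5.5(1-j/4)},\qquad \p_t^j\phi\in L^2H^{5.5(1-j/5)},\qquad \eta,\phi\in C^2_tH^{2.75}\cap C^3_tH^{1.65}.
\end{equation}
So the differentiated equations can be evaluated at $t=0$, and the initial derivatives are the formal ones. For $j\le3$, the function $\p_t^j(G\nabla\phi)^3$ is continuous in time with values in $H^{0.65}$, and its trace vanishes. This proves \eqref{C1}.

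Let $T$ be the time given by Section~\ref{spost} for $r=9/2$. Consider an interval $[0,\tau]$, with $\tau\le\min(T,T')$, on which $\|\eta-\id\|_{5.5}\le\sqrt T$. We claim that $(v,\phi_t)$ has finite high norm there. For $v$ and $\p_t^4\phi$ this is \eqref{interp}. For the other derivatives use
\[
\p_t^j\phi=R(\eta)\big(\p_t^jw,\ \p_t^j(G\nabla\phi)-G\nabla\p_t^j\phi\big).
\]
By (F1), (F3) and \eqref{interp}, the argument of $R(\eta)$ lies in $L^2(H^{1/2}\times H^{3/2})$ for $j=3$, and in $L^2(H^2\times H^3)$ for $j=2$. So $\p_t^3\phi\in L^2H^{2.5}$ and $\p_t^2\phi\in L^2H^4$. For $j=1$ it lies in $L^2(H^3\times H^{4.5})$, so $\phi_t\in L^2H^5$. Then $w_t\in L^2H^{3.5}$, and so $\phi_t\in L^2H^{5.5}$. This proves the claim.

For small $\tau$ the pair $(v,\phi_t)$ therefore lies in $\mathcal C_\tau$. Whenever it does, it is a fixed point of $\Theta$. Indeed, $\phi$ solves \eqref{heat}, the pair $(\sigma\kappa+e|_\Gamma,\p_t\kappa)\in L^\infty\cY^2$ solves \eqref{bs}, and $v=V(\eta,m,\p_t\kappa)$. So on $[0,\tau]$ it equals the solution of Section~\ref{spost}.

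If the two solutions agree up to some time less than $\min(T,T')$, then by \eqref{half} the pair lies in $\mathcal C_\tau$ for a slightly larger $\tau$. Hence they agree on $[0,\min(T,T')]$. The pressures agree by \eqref{press}. Taking the smaller of the existence times for $r=9/2$ and $r=5$ completes the proof of Theorem~\ref{main}(a).

\appendix
\section{Appendix}
\paragraph*{Necessity of \eqref{C2}.}
Let $(v,q,\phi)$ be as in Section~\ref{suniq}. For small times it is the solution constructed with $r=9/2$, so \eqref{got} and \eqref{extra} hold. Since also $\p_t^4v\in L^\infty L^2$,
\[
\nabla p=-v_t\cdot\nabla\eta-\phi_t\cdot\nabla\phi\in W^{3,\infty}L^2 .
\]
Hence $\pi\in W^{3,\infty}\dH^{1/2}$, and $\sigma k_{tt}=\p_t^3(\pi-e)\in L^\infty\dH^{1/2}$. By \eqref{got} and \eqref{extra}, $Z_t$ is bounded at level $3$. So
\[
K\pi_t=D_Z\cK(Z,\pi)Z_t-k_{tt}\in L^\infty\dH^{1/2},
\]
and therefore $\pi_t\in L^\infty\dH^{7/2}$. As $\pi_t$ is continuous in $\dH^{3/2}$, we get $\pi_t(0)\in\dH^{7/2}$. But
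\[
\pi_t(0)=-\sigma\bar\Delta u_0^3+De(\id,d_0)[u_0,\phi_1]\quad\text{on }\Gamma,
\]
and the last term lies in $H^4(\Gamma)$ by Lemma~\ref{jets}. Thus $u_0^3|_\Gamma\in H^{5.5}(\Gamma)$. This completes the proof of Theorem~\ref{main}(b).

\paragraph*{Neither condition follows from \eqref{data}.}
Let $d_0$ be constant and $u_0=\nabla\chi$. Here $\chi$ is harmonic, $\p_3\chi|_{\Gamma_0}=0$, and $\p_3\chi|_\Gamma$ is a mean-zero function in $H^5(\Gamma)\setminus H^{5.5}(\Gamma)$. Then $\phi_j=0$ for $j\ge1$. So \eqref{data} and \eqref{C1} hold, while \eqref{C2} fails.

Next let $u_0=0$ and $d_0=(\cos\alpha(y_3),\sin\alpha(y_3),0)$, where $\alpha$ is smooth, $\alpha'(0)=\alpha'(1)=0$ and $\alpha'''(0)\ne0$. Then \eqref{data} and \eqref{C2} hold. However, $\phi_1=\alpha''(-\sin\alpha,\cos\alpha,0)$ has $\p_3\phi_1\neq0$ on $\Gamma_0$, so \eqref{C1} fails.

\end{document}
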